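\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ys}{Y^\sharp}
\newcommand{\vs}{v^\sharp}
\newcommand{\eeq}{e^{\rm eq}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Img}{Im}
\begin{document}

\title{Relaxation limit beyond shocks: from the undamped Baer--Nunziato model and from layered mixtures to the Kapila model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the pressure-relaxation limit from the one-velocity Baer--Nunziato system to the Kapila system in one space dimension, for large data, without damping and for all times. The limit may contain shocks and vacuum, and it satisfies the local energy inequality. The two initial pressures need not be close. The mass fraction is also allowed to oscillate between $0$ and $1$ on a scale that is a power of the viscosity. The same theorem therefore derives the Kapila system, beyond shock formation, from the Navier--Stokes equations for two immiscible fluids arranged in thin layers. The main difficulty is that the phases are far from equilibrium inside shock layers, where the usual gradient estimate for the density does not close. We replace it by a functional with one effective velocity per phase, weighted by the volume fractions, and we conclude by compensated compactness.
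\end{abstract}

\section{Introduction}
\subsection{Motivations}

The Baer--Nunziato model \cite{BN} describes a mixture of two compressible phases, each with its own pressure. These pressures relax to one another very quickly, so computations are often made with the reduced model of Kapila et al.\ \cite{Kapila}, in which they are equal. Both models were designed for flows with shocks.

Burtea, Crin-Barat and Tan \cite{BCT} proved the convergence of the first model to the second for the one-velocity system derived in \cite{BBL}, in which the relaxation time equals the viscosity. Their result is global in time because the data are small and a friction term is added to the momentum equation. Together, these assumptions keep the flow smooth. Without friction, smooth solutions of the Kapila system break down, and the later justifications are local in time.

This leaves two questions. Does the reduction remain valid after shocks have formed? And does the Kapila system then describe an actual fine mixture of two immiscible fluids? We answer both positively for plane waves.

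\subsection{Presentation of the models and main results}

On $\R_+\times\R$ and for $\nu\in(0,1]$ we consider the system of \cite{BCT} without friction:
\begin{equation}\label{BN}\tag{$BN$}
\left\{\begin{array}{l}
\partial_t\alpha_\pm+u\partial_x\alpha_\pm=\pm\dfrac{\alpha_+\alpha_-}{\nu}\bigl(P_+(\rho_+)-P_-(\rho_-)\bigr),\qquad \alpha_++\alpha_-=1,\\[4pt]
\partial_t(\alpha_\pm\rho_\pm)+\partial_x(\alpha_\pm\rho_\pm u)=0,\\[2pt]
\partial_t(\rho u)+\partial_x(\rho u^2+P)=\nu\partial_x^2u .
\end{array}\right.
\end{equation}
Here $\rho=\sum\alpha_\pm\rho_\pm$ and $P=\sum\alpha_\pm P_\pm(\rho_\pm)$, sums being taken over the two signs. The pressure laws are
\[
P_\pm(s)=A_\pm s^{\gamma_\pm},\qquad A_\pm>0,\qquad 1<\gamma_-\le\gamma_+,\qquad\gamma_-<3 .
\]
There is no upper bound on $\gamma_+$. The formal limit is the Kapila system
\begin{equation}\label{K}\tag{$K$}
\left\{\begin{array}{l}
\partial_t(\alpha_\pm\rho_\pm)+\partial_x(\alpha_\pm\rho_\pm u)=0,\qquad \alpha_++\alpha_-=1,\\[2pt]
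\partial_t(\rho u)+\partial_x(\rho u^2+P)=0,\qquad P=P_+(\rho_+)=P_-(\rho_-).
\end{array}\right.
\end{equation}

At infinity the mixture is at rest at a pressure $\bar P=P_\pm(1/\bar\tau_\pm)>0$. In terms of the specific volumes $\tau_\pm=1/\rho_\pm$ we write $P_\pm=A_\pm\tau_\pm^{-\gamma_\pm}$ and
\[
e_\pm(\tau_\pm)=\frac{\tau_\pm P_\pm}{\gamma_\pm-1},\qquad h_\pm(\tau_\pm)=e_\pm(\tau_\pm)-e_\pm(\bar\tau_\pm)+\bar P(\tau_\pm-\bar\tau_\pm)\ge0 .
\]
The energy density and the relative energy density are
\[
\mathsf E=\frac{\rho u^2}2+\sum\frac{\alpha_\pm P_\pm}{\gamma_\pm-1},\qquad
\mathsf E_{\rm rel}=\mathsf E+\bar P-\sum\bigl(e_\pm(\bar\tau_\pm)+\bar P\bar\tau_\pm\bigr)\alpha_\pm\rho_\pm\ge0.
\]

\begin{definition}
An \emph{entropy solution} of \eqref{K} is a distributional solution with $\alpha_\pm,\rho_\pm\ge0$, $\mathsf E_{\rm rel}\in L^\infty(\R_+;L^1)$ and $(\mathsf E+P)u\in L^1_\loc$, such that
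\begin{equation}\label{entropy}
\partial_t\mathsf E+\partial_x\bigl((\mathsf E+P)u\bigr)\le0\quad\text{in the sense of distributions on }(0,\infty)\times\R .
\end{equation}
\end{definition}

We solve \eqref{BN} in the mass coordinate $y$. The mass fractions $\Ys_\pm=\alpha_\pm\rho_\pm/\rho$ then depend on $y$ only. With the effective pressure $p=P-\nu\partial_xu$, the system reads
\begin{equation}\label{L}
\nu\,\partial_t\log\tau_\pm=P_\pm-p,\qquad \partial_tu+\partial_yp=0,\qquad \partial_t\vs=\partial_yu,\qquad \vs:=\sum\Ys_\pm\tau_\pm .
\end{equation}
The Eulerian fields are recovered from $\rho=1/\vs$, $\alpha_\pm=\Ys_\pm\tau_\pm/\vs$ and $x=X(t,y)$, where
\[
\partial_yX=\vs,\qquad \partial_tX=u,\qquad X(0,0)=0 .
\]
System \eqref{L} makes sense for any measurable $\Ys=\Ys_+=1-\Ys_-$ with values in $[0,1]$. If $\Ys$ takes only the values $0$ and $1$, it is the Navier--Stokes system for two immiscible fluids of viscosity $\nu$. The specific volume of the absent phase is then a passive auxiliary unknown.

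The data may depend on $\nu$. We assume the following, with $\delta,M>0$ independent of $\nu$ and with an exponent $K$ to be fixed.
\begin{itemize}
\item[(A1)] $\Ys=Y+\partial_yZ$, where $\|Z\|_{L^\infty}\le\nu^K$ and the macroscopic mass fraction $Y$ satisfies
\[
\delta\le Y\le1-\delta,\qquad \|\partial_yY\|_{L^1}\le M,\qquad\|\partial_yY\|_{L^\infty}\le M\nu^{-\beta},\qquad\beta:=\frac{\gamma_+-1}{2\gamma_+-1}.
\]
\item[(A2)] $\displaystyle\int_\R\Bigl(u_0^2+\sum h_\pm(\tau_{\pm0})\Bigr)dy+\nu^2\int_\R\Bigl(|\partial_yu_0|^2+\sum|\partial_y\log\tau_{\pm0}|^2\Bigr)dy\le M$.
\end{itemize}
Nothing is assumed to be small, and there is no condition on $P_{+0}-P_{-0}$.

\begin{theorem}\label{Th1}
There is $K$, depending only on $\gamma_\pm$, with the following property. Assume {\rm(A1)--(A2)} and let $T>0$. There is $\nu_0>0$ such that, for $\nu\le\nu_0$, System \eqref{L} has a unique solution on $[0,T]$ with
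\[
\tau_\pm-\bar\tau_\pm,\ u\in\mathcal C([0,T];H^1),\qquad p-\bar P\in L^2(0,T;H^1),\qquad\inf\tau_\pm>0 .
\]
If $Z=0$ one may take $\nu_0=1$. For every bounded interval $I$ there is $C$ independent of $\nu$ such that
\[
\sup_{t\le T}\int_\R\Bigl(u^2+\sum h_\pm(\tau_\pm)\Bigr)dy+\frac1\nu\int_0^T\!\!\int_\R\sum\tau_\pm(P_\pm-p)^2\,dy\,dt+\int_0^T\!\!\int_I|u|^3\,dy\,dt\le C .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Th2}
Take $K$ as in Theorem \ref{Th1}, a sequence $\nu\to0$, and data satisfying {\rm(A1)--(A2)}. There are a subsequence and a global entropy solution $(\alpha_\pm,\rho_\pm,u)$ of \eqref{K} such that:
\begin{itemize}
\item[(i)] $\alpha^\nu_\pm\rho_\pm^\nu$, $\rho^\nu u^\nu$, $\rho^\nu(u^\nu)^2$ and $P^\nu$ converge to $\alpha_\pm\rho_\pm$, $\rho u$, $\rho u^2$ and $P$ in the sense of distributions. If $Z=0$, the partial densities and the momentum converge strongly in $L^1_\loc$.
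\item[(ii)] In the mass coordinate, $u^\nu\to u$ in $L^2_\loc$, $p^\nu\to P$ in $L^1_\loc$, and both phase pressures $P_\pm(\rho^\nu_\pm)$ converge to $P$ locally in measure.
\item[(iii)] The initial values of $\alpha_\pm\rho_\pm$ and $\rho u$ are the weak limits of the initial values of $\alpha^\nu_\pm\rho^\nu_\pm$ and $\rho^\nu u^\nu$, and
\[
\int_\R\mathsf E_{\rm rel}(t)\,dx\le\liminf_{\nu\to0}\int_\R\mathsf E^\nu_{\rm rel}(0)\,dx\qquad\text{for a.e. }t>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The case $Z=0$ is the relaxation limit of \cite{BCT}. Every finite-energy datum for \eqref{K} whose mass fraction has bounded variation and takes values in $[\delta,1-\delta]$ is reached in this way, with convergence of the energy. Indeed, truncate the pressure to $[1/n,n]$, take the mixture at rest at pressure $\bar P$ outside $[-n,n]$, mollify, and let $n\to\infty$ slowly as $\nu\to0$.
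\end{remark}

\begin{remark}
Split each cell $C_j=[j\varepsilon,(j+1)\varepsilon)$ into a layer of pure phase $+$, of mass $\int_{C_j}Y$, and a layer of pure phase $-$. Then $\|Z\|_{L^\infty}\le\varepsilon$. Thus, for $\varepsilon\le\nu^K$, Theorem \ref{Th2} is a single limit from the interface-resolving Navier--Stokes equations to \eqref{K}. In this case the mass fractions have unbounded variation and converge only weakly.
\end{remark}

\begin{remark}
The result is one-dimensional, and it holds along subsequences because we do not prove uniqueness of entropy solutions. The condition $\gamma_-<3$ is used only to reduce the Young measure. We do not optimize $K$. Layering creates dispersion \cite{LY}, and a formal comparison with the viscosity suggests that $\varepsilon\lesssim\nu$ should suffice; we do not prove this.
\end{remark}

\subsection{A short review of related results}

The analysis of \cite{BCT} was continued in \cite{CST}, still for small damped solutions. Burtea, Crin-Barat and Gonin-Joubert \cite{BCG1,BCG2} treated undamped models for classical solutions, on a time interval independent of the relaxation time. We borrow from \cite{BCG1} the use of the equilibrium pressure $\pi$ as an unknown.

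At fixed viscosity, the passage from segregated fluids to \eqref{BN} goes back to Serre \cite{Serre} and was carried out in \cite{BH,BBL}. The form \eqref{L} is the effective-flux formulation underlying those works. In three dimensions, measure-valued solutions of \eqref{BN} were built in \cite{CPZ}, and weak solutions were obtained by homogenization in \cite{BZ}. To our knowledge, none of the published results on \eqref{BN} reaches \eqref{K} in the presence of shocks.

Compensated compactness was applied to relaxation limits in \cite{CLL,Tz}, and recently to a different isothermal two-phase model in \cite{Yu}. For a single isentropic gas, the theory is due to DiPerna \cite{DiP}, Lions, Perthame, Souganidis and Tadmor \cite{LPT,LPS}, and Chen and LeFloch \cite{CL}, among others. Its finite-energy version is in \cite{LW}. Chen and Perepelitsa \cite{CP} used it for the inviscid limit of the Navier--Stokes equations, and we follow their general scheme. Variable entropy is considered in \cite{BBLF,FHK}, and general pressure laws in \cite{SS,CHLWW}. The framework of \cite{CHLWW} requires the adiabatic exponent at high density to be at most the one at vacuum. For \eqref{K} these exponents are $\gamma_+$ and $\gamma_-$, so we give a separate reduction of the Young measure. It rests on the three-point relation of \cite{LPS}.

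\subsection{Strategy of proof}

We apply the entropies of \eqref{K} to the solutions of \eqref{L}. Their production is bounded if $\sqrt\nu\,\partial_y\rho$ is bounded in a weighted $L^2$ space. For one fluid this is the estimate of Kanel' and Bresch--Desjardins \cite{Kanel,BD}. For \eqref{BN} it does not close, because the pressure also depends on $\alpha_+$.

We use instead one effective velocity $u-\nu\partial_y\log\tau_\pm$ for each phase, and we weight it by the volume fraction. The time derivative of the weight is of size $1/\nu$, but it has just the structure needed to be absorbed, however large $P_+-P_-$ is. This is identity \eqref{BD}. It does not see the oscillating part of the mass fraction, which is why layered mixtures can be included.

Higher integrability comes from a Gronwall argument in the space variable. The energy flux is not known to be equi-integrable, so \eqref{entropy} cannot be obtained by a direct passage to the limit. We prove it with truncated energies, corrected by the energy stored in the pressure gap.

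\medskip
Section 2 collects the properties of the equilibrium entropies, and Section 3 rewrites the system. Theorem \ref{Th1} is proved in Section 4. Section 5 reduces the Young measures, and Section 6 proves Theorem \ref{Th2}. Two standard arguments are placed in the Appendix.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\nu$ and of the state, and $a\approx b$ if also $b\lesssim a$. Constants may depend on $T$, on a bounded interval $I$, and on the entropy under consideration. Variables in subscript denote derivatives, and $\iint$ is the integral in $(t,y)$ over the time interval at hand.

\section{A primer on the equilibrium pressure law and its entropies}

For $\pi>0$ and $Y\in[\delta,1-\delta]$, put $Y_+=Y$, $Y_-=1-Y$ and
\[
V(\pi,Y)=\sum Y_\pm(A_\pm/\pi)^{1/\gamma_\pm},\quad\kappa=-V_\pi,\quad c=\kappa^{-1/2},\quad k=\int_0^\pi\frac{d\pi'}{c},\quad\eeq=\int_0^\pi\pi'\kappa\,d\pi' .
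\]
These are the specific volume, the compressibility, the Lagrangian sound speed, the thermodynamic part of the Riemann invariants and the internal energy at equilibrium. At fixed $Y$ we often use $k\in(0,\infty)$ as the variable, with $\partial_k=c\,\partial_\pi$, and we set $b=c_k/c$ and $B=kb$. Derivatives in $Y$ are always taken at fixed $\pi$.

\begin{lemma}\label{law}
Uniformly in $Y$, we have $\pi\approx V^{-\gamma_+}$ for $V\le1$, $\pi\approx V^{-\gamma_-}$ for $V\ge1$, and
\begin{gather}
k\approx\pi/c\approx cV,\qquad\eeq\approx k^2\approx\pi V,\qquad|V_Y|\lesssim V,\qquad|\kappa_Y|\lesssim\kappa,\qquad|\eeq_Y|\lesssim k^2,\label{law1}\\
c^{r}+V^{-\gamma_+}+k^2\lesssim1+\pi\ \text{ for some }r>1,\qquad c^{-1/2}\lesssim1+V.\label{law2}
\end{gather}
Moreover $B>1$, each $(k\partial_k)^jB$ is bounded, and $B\to\frac{\gamma_-+1}{\gamma_--1}>2$ as $k\to0$.
\end{lemma}

\begin{proof}
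We have $\pi\partial_\pi\log c=(1+g_0)/2$, where $g_0$ is a convex combination of the numbers $1/\gamma_\pm$. All the $\pi\partial_\pi$-derivatives of $g_0$ are bounded, and $g_0\to1/\gamma_-$ as $\pi\to0$. Since $\pi\partial_\pi\log(\pi/c)=(1-g_0)/2$, the ratio $r_0=kc/\pi$ lies between $2\gamma_+/(\gamma_+-1)$ and $2\gamma_-/(\gamma_--1)$, and it tends to the latter at vacuum. Finally
\[
\pi\partial_\pi r_0=1-r_0(1-g_0)/2,\qquad k\partial_k=r_0\,\pi\partial_\pi,\qquad B=r_0(1+g_0)/2 .
\]
This gives the claims on $B$. The others follow from $V\approx\pi\kappa$ and the explicit form of $V$.
\end{proof}

An \emph{entropy pair} is a solution $(\eta,q)(\pi,u,Y)$ of $\eta_\pi=\kappa q_u$, $q_\pi=\eta_u$. For $\xi\in\R$ we have the pair
\[
\eta_\xi=e^{i\xi u}f(k,\xi),\qquad q_\xi=ic\,e^{i\xi u}g(k,\xi),
\]
where $f_k=-\xi g$, $(cg)_k=\xi cf$ and $(f,g)=(1,0)$ at $k=0$. Since $c$ increases, iteration gives $f=\sum_n(-\xi^2)^nf_n$ with $0\le f_n\le k^{2n}/(2n)!$, $f_0=1$ and $f_1=\eeq$. The function $E=f+ig$ satisfies $E(k,-\xi)=\overline{E(k,\xi)}$ and
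\begin{equation}\label{Eode}
E_k=i\xi E+\tfrac b2(\overline E-E).
\end{equation}
The modulus of any solution of \eqref{Eode} is nonincreasing in $k$, so $|E|\le1$.

\begin{lemma}\label{kernel}
There are probability measures $\chi_\pm(k,dx)$ on $[-k,k]$, mirror images of each other, such that $E=\int e^{i\xi x}\chi_+(k,dx)$ and
\begin{equation}\label{tel}
\partial_k\chi_\pm\pm\partial_x\chi_\pm=\tfrac b2(\chi_\mp-\chi_\pm).
\end{equation}
For $\psi\in\mathcal C^\infty(\R)$, the formula $\eta\pm q/c=\int\psi(u+x)\chi_\pm(k,dx)$ defines an entropy pair, and
\begin{gather}
\eta_u\pm\eta_k=\int\psi'(u+x)\,\chi_\pm(k,dx),\qquad q=\int_0^\pi\eta_u\,d\pi',\label{ent1}\\
|\eta_Y|+|q_Y|/c\lesssim\int_0^k\sup_{|u'-u|\le k-k'}|\eta_k(k',u')|\,dk'.\label{ent2}
\end{gather}
In particular, if $\psi''$ is bounded,
\begin{equation}\label{ent3}
|\eta_{uu}|+|\eta_{uk}|\lesssim1,\qquad|\eta_k|+|\eta_{uY}|\lesssim k,\qquad|q_Y|+k|q_{uY}|\lesssim\pi k .
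\end{equation}
The function $\psi=s^2/2$ generates the energy pair $(u^2/2+\eeq,\pi u)$.
\end{lemma}

\begin{proof}
System \eqref{tel} is the velocity-jump model of Kac \cite{Kac}, with jump rate $b/2>0$. It preserves positivity and propagates at speed one. Its solution with data $(\delta_0,\delta_0)$ at $k=k_0>0$ is a mirror pair of probability measures supported in $|x|\le k-k_0$. The Fourier transform of the first one solves \eqref{Eode}, so it differs from $E$ by at most $|E(k_0,\xi)-1|$. Letting $k_0\to0$ gives $\chi_\pm$. The pairs generated by $\psi$ are locally superpositions of the $(\eta_\xi,q_\xi)$, and \eqref{ent1} follows from $\eta_k=q_u/c$.

Next, $U_\pm=\eta_Y\pm q_Y/c$ solves
\[
\partial_kU_\pm\mp\partial_uU_\pm=\tfrac b2(U_\mp-U_\pm)+(\kappa_Y/\kappa)\,\eta_k .
\]
For Fourier modes the power series shows that $U_\pm$ vanishes at $k=0$. Duhamel's formula thus holds for them, and for all $\psi$ by superposition. Its kernel is nonnegative and preserves constants, which gives \eqref{ent2}. For \eqref{ent3}, use \eqref{ent1}--\eqref{ent2} for $\psi$ and $\psi'$. The last claim follows from $\int x^2\chi_\pm=2f_1$.
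\end{proof}

The next expansion is proved in the Appendix.

\begin{lemma}\label{wkb}
For $k\xi\ge1$,
\begin{equation}\label{exp}
c^{1/2}E=\sigma(\xi)e^{ik\xi}(1+r_1)+\overline{\sigma(\xi)}\,e^{-ik\xi}\Bigl(\frac{ib}{4\xi}+r_2\Bigr),
\end{equation}
where $|\sigma|\approx c(1/\xi)^{1/2}$, $|(\xi\partial_\xi)^j\sigma|\lesssim_j|\sigma|$ and $|(\xi\partial_\xi)^jr_l|\lesssim_j(k\xi)^{-l}$ for $l=1,2$. Hence, for $\xi\neq0$,
\begin{equation}\label{Edecay}
|E(k,\xi)|\lesssim\min\Bigl\{1,\bigl(c(1/|\xi|)/c(k)\bigr)^{1/2}\Bigr\}\lesssim(k|\xi|)^{-1/2}.
\end{equation}
\end{lemma}

We also use the following consequence of the div-curl lemma and of Murat's lemma \cite{Murat,Tartar}.

\begin{lemma}\label{divcurl}
For $i=1,2$, let $(\eta^n_i,q^n_i)$ be bounded in $L^r_\loc$ with $r>2$. Suppose that $\partial_t\eta_i^n+\partial_yq_i^n$ is the sum of a sequence bounded in $L^1_\loc$ and of a sequence tending to $0$ in $W^{-1,s}_\loc$, with $s>1$. Then weak limits, denoted by bars, satisfy $\overline{\eta_1q_2-\eta_2q_1}=\bar\eta_1\bar q_2-\bar\eta_2\bar q_1$.
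\end{lemma}

\section{A reformulation of System \eqref{BN}}
\subsection{Change of unknowns}

Given a solution of \eqref{L}, we average with the macroscopic mass fraction:
\[
v=\sum Y_\pm\tau_\pm,\quad a_\pm=\frac{Y_\pm\tau_\pm}v,\quad\Pi=\sum a_\pm P_\pm,\quad e=\sum Y_\pm e_\pm,\quad h=\sum Y_\pm h_\pm .
\]
When $Z=0$ we have $(v,a_\pm,\Pi)=(\vs,\alpha_\pm,P)$. In all cases $\vs\lesssim v$, $e\approx v\Pi$ and $h=e+\bar Pv+O(1)$. We define the equilibrium pressure $\pi$ by $V(\pi,Y)=v$, and we evaluate $c,k,\eeq$ at $(\pi,Y)$. The distance from equilibrium is measured by
\[
R=\pi-p,\qquad W=a_+a_-|P_+-P_-|,\qquad\hat e=e-\eeq .
\]
The pressure $\pi$ lies between $P_+$ and $P_-$. By convexity $\hat e\ge0$, so $\pi\lesssim\Pi$.

\begin{lemma}\label{gap}
We have $|\Pi-\pi|+\hat e/v\lesssim W$ and $a_+a_-\lesssim(\eeq/e)^{1/\gamma_+}$.
\end{lemma}

\begin{proof}
Let $a_\pm^*$ be the equilibrium volume fractions, so that $P_\pm=\pi(a_\pm^*/a_\pm)^{\gamma_\pm}$. Then $\Pi\le2\pi(a_+a_-)^{-\gamma_+}$, which is the second claim.

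For the first we may assume $s:=a_+^*-a_+\ge0$, since the order of the exponents will play no role. Then
\[
\pi s\le a_+(P_+-\pi),\qquad\pi s\le a_-(\pi-P_-)\le\gamma_-\pi s .
\]
If $a_-\ge1/2$, then $a_+(P_+-\pi)\le2W$. If $a_+\ge1/2$, then $a^*_+/a_+\le2$, so $a_+(P_+-\pi)\lesssim\pi s\le a_-(\pi-P_-)\le2W$. In both cases $\sum a_\pm|P_\pm-\pi|+\pi s\lesssim W$. It remains to write
\[
\frac{\hat e}v=\sum\frac{a_\pm(P_\pm-\pi)+\pi(a_\pm-a^*_\pm)}{\gamma_\pm-1}.\qedhere
\]
\end{proof}

Put $d=\partial_t(\tau_+-\tau_-)$ and $\Omega=d\,\partial_yZ$. From \eqref{L},
\begin{equation}\label{avg}
v_t=u_y-\Omega,\qquad\nu v_t=v(\Pi-p),\qquad\nu\partial_ta_\pm=a_\pm(P_\pm-\Pi),\qquad e_t=-pv_t-D,
\end{equation}
where the dissipation is
\[
D=\frac1\nu\sum Y_\pm\tau_\pm(P_\pm-p)^2=\frac v\nu\Bigl((\Pi-p)^2+a_+a_-(P_+-P_-)^2\Bigr).
\]
By Lemma \ref{gap}, and since $|u_y|+|v_t|\lesssim\sum|\partial_t\tau_\pm|$,
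\begin{equation}\label{Dbounds}
v(R^2+W^2)\lesssim\nu D,\qquad vW^2\le\nu a_+a_-D,\qquad\nu(u_y^2+v_t^2)\lesssim vD .
\end{equation}

The quantity to be estimated is
\[
\D=D+\nu\sum a_\pm(P_\pm+\Pi)(\partial_y\log\tau_\pm)^2+\nu\Pi Y_y^2 .
\]
Set $\Lambda=(v\D/\nu)^{1/2}$. We have
\[
|\partial_y\log v|\lesssim\sum a_\pm|\partial_y\log\tau_\pm|+|Y_y|,\qquad \frac{|\pi_y|}c\lesssim k\bigl(|\partial_y\log v|+|Y_y|\bigr),\qquad k^2\lesssim v\Pi .
\]
Together with \eqref{Dbounds} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{Lam}
|u_y|+|v_t|+\frac{|\pi_y|}c+k|Y_y|+\frac{|\partial_ye|+|\partial_y\eeq|}{\sqrt e}\lesssim\Lambda,\qquad(|R|+W)\Lambda\lesssim\D .
\end{equation}

\subsection{The entropy balance}

Evaluate an entropy pair at $(\pi,u,Y)$. Since $\kappa\pi_t=-v_t$ and $u_t=-\pi_y+R_y$, we find
\begin{equation}\label{bal}
\partial_t\eta+\partial_y(q-\eta_uR)=S+\Omega\,(q_u-R\eta_{uu}),
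\end{equation}
where
\[
S=q_YY_y-R\bigl(\eta_{uu}v_t+\eta_{uk}\,\pi_y/c+\eta_{uY}Y_y\bigr).
\]
If $\psi''$ is bounded, then \eqref{ent3} and \eqref{Lam} give
\begin{equation}\label{Sbound}
|S|\lesssim\D+|Y_y|\pi k .
\end{equation}

\section{Proof of Theorem \ref{Th1}}

Local existence is recalled in the Appendix. In the next two subsections we consider the solution on an interval $[0,T^*)$, with $T^*\le T$, on which
\begin{equation}\label{boot}
\Bigl|\int_0^t\!\!\int_\R(p-\bar P)\,\Omega\Bigr|\le1 .
\end{equation}
This condition is void if $Z=0$. No constant depends on $T^*$.

\subsection{The weighted gradient estimate}

\begin{proposition}\label{main-est}
Let $\varpi=|Y_y|$ or $\varpi=\mathbf 1_I$. Then
\begin{gather}
\sup_t\int_\R\Bigl(u^2+h+\nu^2\sum a_\pm(\partial_y\log\tau_\pm)^2\Bigr)dy+\iint\D\lesssim1,\label{est1}\\
\nu\iint\varpi^2\Bigl(\frac{1+u^2}v+\pi\Bigr)\lesssim1.\label{est2}
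\end{gather}
\end{proposition}

\begin{proof}
\emph{First step: the energy.} By \eqref{avg},
\[
\partial_t(u^2/2+h)+\partial_y\bigl((p-\bar P)u\bigr)+D=(p-\bar P)\Omega .
\]
Thus $\sup_t\int(u^2+h)+\iint D\lesssim1$. In particular $\sup_t\int_I(v+e)\lesssim1$, with a constant depending only on the length of $I$.

\emph{Second step: the effective velocities.} Let $z_\pm=\nu\partial_y\log\tau_\pm$. Differentiating the first equation of \eqref{L} in $y$ gives
\[
\partial_t(z_\pm-u)=\partial_yP_\pm=-\gamma_\pm P_\pm z_\pm/\nu .
\]
We use the equation for $a_\pm$ in \eqref{avg} and the relation $\sum a_\pm(P_\pm-\Pi)=0$ to get
\[
\nu\,\partial_t\sum\frac{a_\pm}2(z_\pm-u)^2=\sum a_\pm(P_\pm-\Pi)\Bigl(\frac{z_\pm^2}2-uz_\pm\Bigr)-\sum\gamma_\pm a_\pm P_\pm z_\pm(z_\pm-u).
\]
On the other hand, $\partial_y\log a_\pm=z_\pm/\nu+\partial_y\log Y_\pm-\partial_y\log v$, so
\[
\nu\,\Pi_y=-\sum\gamma_\pm a_\pm P_\pm z_\pm+\sum a_\pm(P_\pm-\Pi)\bigl(z_\pm+\nu\partial_y\log Y_\pm\bigr).
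\]
Combining the two, we obtain
\begin{multline}\label{BD}
\partial_t\sum\frac{a_\pm}2(z_\pm-u)^2+\frac1\nu\sum a_\pm\Bigl(\bigl(\gamma_\pm-\tfrac12\bigr)P_\pm+\tfrac12\Pi\Bigr)z_\pm^2\\
=-u\,\Pi_y+u\sum a_\pm(P_\pm-\Pi)\,\partial_y\log Y_\pm .
\end{multline}

We now estimate the right-hand side. First,
\[
-\int u\Pi_y=\int(\Pi-\bar P)u_y=\frac d{dt}\int\frac{u^2}2+\int(\Pi-p)u_y,\qquad|(\Pi-p)u_y|\lesssim D .
\]
The last term of \eqref{BD} is bounded by $CW|uY_y|\lesssim D+\nu Y_y^2u^2/v$. Moreover $\Pi\lesssim\pi+W$, and $\nu Y_y^2W\lesssim D+\nu Y_y^2/v$ because $\nu|Y_y|\lesssim1$. Therefore, on any $[0,t]$ with $t<T^*$,
\begin{equation}\label{BD2}
\sup\int\sum a_\pm z_\pm^2+\iint\D\lesssim1+J,\qquad J:=\nu\iint Y_y^2\Bigl(\frac{1+u^2}v+\pi\Bigr).
\end{equation}

\emph{Third step: closing the estimate.} Write $\gamma=\gamma_+$ and $m(t)=1+\|1/v(t)\|_{L^\infty}$, so that $\pi\lesssim m^\gamma$. Fix a small $v_*$ such that $v>v_*$ near infinity, and such that $h\gtrsim v^{1-\gamma}$ and $\pi\approx v^{-\gamma}$ wherever $v\le v_*$. Then
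\[
m^{\gamma-1/2}\lesssim1+\int_{v\le v_*}v^{1/2-\gamma}|\partial_y\log v|\lesssim1+\Bigl(\int h\Bigr)^{1/2}\Bigl(\int\pi(\partial_y\log v)^2\Bigr)^{1/2}.
\]
Hence $\Gamma:=\nu\int m^{2\gamma-1}dt\lesssim1+\iint\D\lesssim1+J$. By H\"older's inequality,
\[
\nu\int m\,dt\lesssim\nu^{2\beta}\,\Gamma^{\frac1{2\gamma-1}},\qquad\nu\int m^\gamma dt\lesssim\nu^\beta\,\Gamma^{\frac\gamma{2\gamma-1}}.
\]
Using (A1) and the energy bound,
\[
J\lesssim\|Y_y\|_{L^\infty}^2\,\nu\!\int m\,dt+\|Y_y\|_{L^\infty}\|Y_y\|_{L^1}\,\nu\!\int m^\gamma dt\lesssim\Gamma^{\frac1{2\gamma-1}}+\Gamma^{\frac\gamma{2\gamma-1}}.
\]
Both exponents are less than one, so $\Gamma+J\lesssim1$. The same computation gives \eqref{est2} for $\varpi=\mathbf 1_I$.
\end{proof}

\subsection{The oscillating part and the existence of the solution}

Call a quantity \emph{tame} if it is bounded by $C\nu^{-j}$, with $j$ depending only on $\gamma_\pm$.

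\begin{lemma}\label{tame}
The following are tame: $\tau_\pm$ and $1/\tau_\pm$ in $L^\infty$; $\tau_\pm-\bar\tau_\pm$ and $u$ in $L^\infty_tH^1$; $p-\bar P$ and $d$ in $L^\infty_tL^2\cap L^2_tH^1$.
\end{lemma}

\begin{proof}
By \eqref{est1}, $\nu\|\partial_y\log v\|_{L^2}\lesssim1$. So $\log v$ oscillates by $O(1)$ on intervals of length $\nu^2$, and the energy bound gives $v+v^{1-\gamma_+}\lesssim\nu^{-2}$. In the same way, (A2) shows that $\tau_{\pm0}$ and $1/\tau_{\pm0}$ are tame.

Next, $\nu\partial_t\log(\tau_+/\tau_-)=P_+-P_-$. Given the bounds on $v$, the right-hand side is positive when $\tau_+/\tau_-$ is below a suitable power of $\nu$, and negative when it is above the inverse of such a power. Thus $\tau_\pm$, $1/\tau_\pm$ and $1/a_\pm$ are tame. By \eqref{est1}, so are $\tau_\pm-\bar\tau_\pm$ in $L^\infty_tH^1$ and $p-\bar P$ in $L^2_tL^2$.

The remaining bound is of Hoff's type \cite{Hoff}. Differentiating $\nu u_y=\sum\Ys_\pm\tau_\pm(P_\pm-p)$ in time gives
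\begin{equation}\label{peq}
\vs p_t-\nu p_{yy}=\frac1\nu\sum\Ys_\pm\tau_\pm(p-P_\pm)\bigl(p+(\gamma_\pm-1)P_\pm\bigr).
\end{equation}
Test with $\tilde p=p-\bar P$ and put $N=1+\int\vs\tilde p^2$. Since $\|\tilde p\|_{L^3}^3\lesssim\|\tilde p\|_{L^2}^{5/2}\|p_y\|_{L^2}^{1/2}$, we get
\[
N'+\nu\|p_y\|^2_{L^2}\lesssim\nu^{-j}N^{5/3},\qquad\text{hence}\qquad(N^{1/3})'\lesssim\nu^{-j}N .
\]
Both $N(0)$ and $\int N\,dt$ are tame. So $\sup N$ and $\iint p_y^2$ are tame, and the bounds on $u_y$ and $d$ follow from \eqref{L}.
\end{proof}

For any function $\Phi$ we have $\Omega\Phi=\partial_y(Zd\Phi)-Z\partial_y(d\Phi)$. If $\Phi$ is tame in $L^2_tH^1$ and $K$ is large enough in terms of its exponent, Lemma \ref{tame} gives
\begin{equation}\label{osc}
\|Zd\Phi\|_{L^2}+\|Z\partial_y(d\Phi)\|_{L^1}+\sup_{y_0\le\infty}\Bigl|\int dt\int_{-\infty}^{y_0}\Omega\Phi\,dy\Bigr|\lesssim\nu .
\end{equation}
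We shall use this for $\Phi=p-\bar P$, and for
\[
\Phi=q_u-R\eta_{uu}\ \ (\text{with }\psi'',\psi'''\text{ bounded}),\qquad\Phi=wp\ \ (\text{with }w\text{ as in Section 6.3}),
\]
multiplied by cut-offs and by smooth functions of $X$. By \eqref{ent3} and Lemma \ref{tame} these are tame, with exponents that do not depend on $\psi$ or on the cut-offs. When $\psi$ is odd no cut-off is needed, because then $\eta_k(k,0)=0$ and $|q_u|\lesssim c|u|$. We fix $K$ once and for all so that \eqref{osc} holds for these functions.

In particular, the left-hand side of \eqref{boot} is $O(\nu)$. For small $\nu$, continuity shows that \eqref{boot} holds as long as the solution exists in $[0,T]$. The norms in Lemma \ref{tame} then prevent breakdown, so the solution exists on $[0,T]$.

\subsection{Higher integrability}

The ball $|y|\le C$ is mapped by $X$ into a bounded set, and conversely. Indeed, $\int_0^1X\,dy$ is bounded, and so is $\int_I\vs dy$. The energy also bounds the measure of the set where $\min\tau_\pm$ is below a small constant. Hence
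\begin{equation}\label{Xb}
C^{-1}|y|-C\le|X(t,y)|\le C(1+|y|).
\end{equation}

\begin{proposition}\label{high}
With $H_0=|u|+k$, we have
\[
\iint\bigl(\mathbf 1_I+|Y_y|\bigr)\pi(1+H_0)+\iint\mathbf 1_IH_0^3\lesssim1 .
\]
\end{proposition}

\begin{proof}
Following \cite{LPT,CP}, we use an odd generator, here given by $\psi(0)=0$ and $\psi'(s)=\sqrt{1+s^2}$. The measure $\chi=(\chi_++\chi_-)/2$ is even. Therefore
\[
\eta_u\ge\sqrt{1+u^2},\qquad\eta_u\ge\int|x|\,\chi\ge2\eeq/k\gtrsim k .
\]
It follows that $\eta_u\approx1+H_0$ and $q\approx\pi(1+H_0)$. Since $\eta$ is odd in $u$, we also have $u\eta\ge|u|^3/2$.

Let $\ell(Y)=\eta_u(\bar P,0,Y)$, which is Lipschitz, and let $\tilde\eta=\eta-\ell u$. With $\bar k=k(\bar P,Y)$, \eqref{ent3} gives
\[
|\tilde\eta|\lesssim u^2+(k-\bar k)^2\lesssim u^2+h .
\]
The last inequality holds at equilibrium by Lemma \ref{law}, and $h$ exceeds its equilibrium value by $\hat e\ge0$. By \eqref{bal},
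\begin{equation}\label{side}
\tilde\eta_t+Q_y=\tilde S+\Omega(q_u-R\eta_{uu}),\qquad Q=q-\eta_uR-\ell p,\qquad\tilde S=S-\ell'Y_y\,p .
\end{equation}
Since $p=\pi-R$ and $k\to\infty$ as $\pi\to\infty$,
\begin{equation}\label{Qlow}
Q\ge q/2-C-C|R|(1+H_0),\qquad|\tilde S|\lesssim\D+|Y_y|(q+|R|).
\end{equation}

Set $F(y)=\int_0^Tq\,dt$ and $G(y)=\int_0^T|R|(1+H_0)\,dt$. By \eqref{Dbounds}, \eqref{est2} and $k^2/v\approx\pi$,
\[
\int\varpi G\,dy\lesssim\Bigl(\iint D\Bigr)^{1/2}\Bigl(\nu\iint\varpi^2\,\frac{1+H_0^2}v\Bigr)^{1/2}\lesssim1\qquad\text{for }\varpi=|Y_y|\text{ or }\mathbf 1_I .
\]
Integrate \eqref{side} over $(0,T)\times(y_n,y)$, where $y_n\to-\infty$ is chosen so that $\int_0^T|R(t,y_n)|\,dt\to0$. With \eqref{est1}, \eqref{osc} and \eqref{Qlow}, this gives
\[
F(y)\lesssim1+G(y)+\int_{-\infty}^y|Y_y|\,(F+G)\,dy' .
\]
Gronwall's lemma in $y$ yields $F\lesssim1+G$. This proves the bound on $\pi(1+H_0)$, and the bound on $k^3\lesssim1+\pi k$.

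For the velocity, multiply \eqref{side} by $\varphi(y)X(t,y)$, where $\varphi\ge0$ is a cut-off. We now know that $Q$ and $\tilde S$ are bounded in $L^1_\loc$, so
\[
\iint\varphi\,(u\tilde\eta+\vs Q)\lesssim1 .
\]
Here $u\tilde\eta\ge|u|^3/2-Cu^2$. By \eqref{Qlow}, it remains to bound
\[
\iint\mathbf 1_I\,v|R|(1+H_0)\lesssim\Bigl(\nu\iint\mathbf 1_I\,v(1+u^2+k^2)\Bigr)^{1/2}.
\]
This is bounded because $vk^2\lesssim v+k^2$ and $\|u\|^2_{L^\infty(I)}\lesssim1+\int u_y^2/v\,dy$.
\end{proof}

This completes the proof of Theorem \ref{Th1}.

\section{Analysis of the Young measures}

In this section $Y$ is fixed, $E_\xi=E(k,\xi)$, and $\av\cdot$ denotes integration against $\mu$.

\begin{proposition}\label{rigid}
Let $\mu$ be a probability measure on $\{(k,u):k>0\}$ with $\av{c+c^{-1/2}}<\infty$. Suppose that
\begin{equation}\label{comm}
\av{\eta_\xi q_\zeta-\eta_\zeta q_\xi}=\av{\eta_\xi}\av{q_\zeta}-\av{\eta_\zeta}\av{q_\xi}\qquad\text{for all }\xi,\zeta\in\R .
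\end{equation}
Then $\mu$ is a Dirac mass.
\end{proposition}

\begin{proof}
\emph{First step: the kernels.} Choose $\lambda\in(0,1)$ such that $B\ge2+4\lambda$ near $k=0$, and let $k_1=\min(k,1)$. Then $c^{1/2}\lesssim k^{1+2\lambda}$ for $k\le1$, so $\av{1/k_1}<\infty$. By \eqref{Edecay},
\begin{equation}\label{Eint}
|E_\omega|\lesssim(1+k_1|\omega|)^{-1-2\lambda}.
\end{equation}
Thus $\chi_\pm$ have densities that are continuous in $(k,x)$, with $\mathcal C^\lambda$ seminorm in $x$ at most $Ck_1^{-1-\lambda}$. We claim that, for $|x|\le k$,
\begin{equation}\label{edge}
\chi_\pm\lesssim k_1^{-1-\lambda}(k-|x|)^\lambda,\qquad\chi_+\lesssim k_1^{-1-\lambda}k^{-1}(k+x)^{1+\lambda}.
\end{equation}
The first bound holds because the densities vanish at $x=\pm k$. It implies the second when $x\ge0$. When $x<0$, integrate \eqref{tel} along the characteristic $(k-s,x-s)$, $0\le s\le(k+x)/2$. This segment ends on the edge of the support, and on it $b\lesssim1/k$ and $\chi_-\lesssim k_1^{-1-\lambda}(k+x)^\lambda$.

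Moreover $\chi_+>0$ for $|x|<k$. Suppose that $\chi_+(k_0,x_0)=0$ with $|x_0|<k_0$. By \eqref{tel}, both densities vanish on the backward characteristic through this point. They then vanish on all the backward characteristics of the other family that start from it. These cover the whole interval $(-k,k)$ for small $k$, which contradicts $\int\chi_+=1$.

\emph{Second step: a three-point relation.} We have
\[
\mathcal B(\xi,\zeta):=\eta_\xi q_\zeta-\eta_\zeta q_\xi=ic\,e^{i(\xi+\zeta)u}\Img(E_{-\xi}E_\zeta).
\]
By \eqref{comm}, the cyclic sum of $\av{\eta_{\xi_1}}\av{\mathcal B(\xi_2,\xi_3)}$ vanishes. For $(\xi_1,\xi_2,\xi_3)=(\zeta-\xi,\xi,-\zeta)$ this reads
\begin{multline}\label{three}
\av{\eta_{\zeta-\xi}}\av{e^{i(\xi-\zeta)u}c\Img(E_\xi E_\zeta)}\\
=\av{\eta_\xi}\av{e^{-i\xi u}c\Img(E_\zeta E_{\zeta-\xi})}+\av{\eta_{-\zeta}}\av{e^{i\zeta u}c\Img(E_\xi E_{\xi-\zeta})}.
\end{multline}
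Fix a nonzero real $\varphi\in\mathcal C_c^\infty(1,2)$ and put $\varphi_n(\xi)=\varphi(\xi/n)/|\sigma(\xi)|$. We integrate \eqref{three} against $\varphi_n(\xi)\varphi_n(\zeta)$ and let $n\to\infty$.

\emph{Third step: the left-hand side.} It equals $\int\av{\eta_\omega}\av{e^{-i\omega u}I_n(k,\omega)}\,d\omega$, where
\[
I_n(k,\omega)=\int c\Img(E_\xi E_{\xi+\omega})\,\varphi_n(\xi)\varphi_n(\xi+\omega)\,d\xi .
\]
If $kn\le1$, then $|I_n|\lesssim n\,c(k)/c(1/n)\le1/k$.

If $kn\ge1$, insert \eqref{exp}. The term that oscillates like $e^{2ik\xi}$ contributes $O(n(kn)^{-2})$ after two integrations by parts. The term in $e^{-2ik\xi}$, and the remainders in the cross terms, obey the same bound directly. With $\zeta=\xi+\omega$, what is left is
\[
\frac b4\int\Img\Bigl(\frac i\zeta\,\sigma(\xi)\overline{\sigma(\zeta)}e^{-ik\omega}+\frac i\xi\,\overline{\sigma(\xi)}\sigma(\zeta)e^{ik\omega}\Bigr)\varphi_n(\xi)\varphi_n(\zeta)\,d\xi .
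\]
Thus $|I_n|\lesssim1/k$ in all cases. Since $\sigma(\xi+\omega)/\sigma(\xi)\to1$, for fixed $(k,\omega)$ we have
\[
I_n(k,\omega)\to\frac b2\cos(k\omega)\int\frac{\varphi(s)^2}s\,ds .
\]
By \eqref{Eint}, $\int|\av{\eta_\omega}|\,d\omega\lesssim\av{1/k_1}$. Dominated convergence and Fourier inversion show that the left-hand side tends to a positive multiple of
\begin{equation}\label{lim}
\int\!\!\int b(k)\bigl[\chi(k',u+k-u')+\chi(k',u-k-u')\bigr]\,d\mu(k,u)\,d\mu(k',u'),
\end{equation}
where $\chi=(\chi_++\chi_-)/2$.

\emph{Fourth step: the right-hand side.} The two terms are symmetric, so we treat the first. By \eqref{Edecay}, $|\varphi_n(\xi)\av{\eta_\xi}|\lesssim\av{c^{-1/2}}$. We claim that
\begin{equation}\label{Jn}
J_n:=\Bigl|\int cE_\zeta E_{\zeta-\xi}\,\varphi_n(\zeta)\,d\zeta\Bigr|\lesssim n^{-1-\lambda}\bigl(k^{-1}+c^{1/2}\bigr).
\end{equation}
If $kn\le1$, then $J_n\lesssim n\,c(1/n)^{1/2}\lesssim n^{-2\lambda}\le n^{-1-\lambda}/k$.

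If $kn\ge1$, Lemma \ref{wkb} gives $c^{1/2}E_\zeta\varphi_n(\zeta)=e^{ik\zeta}s_1(\zeta)+e^{-ik\zeta}s_2(\zeta)$. Here $s_1,s_2$ are supported in $[n,2n]$, with $|\partial^js_1|\lesssim n^{-j}$ and $|\partial^js_2|\lesssim n^{-j}(kn)^{-1}$. Write $E_{\zeta-\xi}=\int e^{i(\zeta-\xi)x}\chi_+\,dx$, integrate first in $\zeta$, and use \eqref{edge}:
\[
J_n\lesssim c^{1/2}\int\Bigl[\frac n{(1+n|k+x|)^4}+\frac1{kn}\,\frac n{(1+n|k-x|)^4}\Bigr]\chi_+\,dx\lesssim c^{1/2}k_1^{-1-\lambda}k^{-1}n^{-1-\lambda}.
\]
This proves \eqref{Jn}. After integration over $\xi\in[n,2n]$, the right-hand side is $O(n^{-\lambda})$. Therefore \eqref{lim} vanishes.

\emph{Fifth step: conclusion.} The integrand of \eqref{lim} is continuous and nonnegative, and $\chi(k,\cdot)>0$ on $(-k,k)$. Attach the open interval $(u-k,u+k)$ to each point of $\operatorname{supp}\mu$. Then no endpoint of one interval lies inside another, so distinct points have disjoint intervals. Hence the support is countable, and it contains an atom $(k_0,u_0)$ of mass $\mu_0>0$.

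By superposition, \eqref{comm} holds for the pairs generated by any $\psi_1,\psi_2\in\mathcal C_c^\infty(u_0-k_0,u_0+k_0)$. These pairs vanish on the rest of the support, so
\[
(\mu_0-\mu_0^2)\,(\eta_1q_2-\eta_2q_1)(k_0,u_0)=0 .
\]
Since $g(k_0,\cdot)\not\equiv0$, the probability densities $\chi_\pm(k_0,\cdot)$ are distinct, hence linearly independent. We can thus choose $\psi_1,\psi_2$ so that the second factor is nonzero, and $\mu_0=1$.
\end{proof}

\section{Relaxation limit}

We prove Theorem \ref{Th2}. We restore the superscript $\nu$, and we extract subsequences, diagonally in $T$, without further mention. Local spaces include the time $t=0$.

\subsection{Strong convergence in the mass coordinate}

By (A1), $Y^\nu\to Y$ a.e.\ and $Y^{\sharp\nu}\rightharpoonup Y$ weakly-$*$ in $L^\infty$. The functions $\pi^\nu$, $v^\nu$ and $(u^\nu)^2$ are bounded in $L^1_\loc$. So $(\pi^\nu,u^\nu)$ generates a Young measure $\mu_{t,y}$ of probability measures on $(0,\infty)\times\R$, with $\av{\pi+V}<\infty$ a.e. By \eqref{law2}, $\av{c+c^{-1/2}}<\infty$ a.e.

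By \eqref{Dbounds}, Lemma \ref{gap} and the bound on $1/v^\nu$ in $L^{\gamma_+}_\loc$,
\begin{equation}\label{small}
R^\nu\to0\ \text{ in }L^s_\loc\ \text{ for some }s>1,\qquad v^\nu|R^\nu|+\hat e^\nu\to0\ \text{ in }L^1_\loc .
\end{equation}

Fix $\xi\ne0$. We have $|\eta_\xi|\le1$ and $|q_\xi|\lesssim c^{1/2}$, so this pair is bounded in $L^{r}_\loc$ for some $r>2$, by \eqref{law2}. In the balance \eqref{bal}, the source $S$ is bounded in $L^1$ by \eqref{Sbound} and Propositions \ref{main-est} and \ref{high}. The terms $\partial_y(\eta_uR)$ and $\Omega(q_u-R\eta_{uu})$ are handled by \eqref{small} and \eqref{osc}. Lemma \ref{divcurl} thus gives \eqref{comm} at a.e.\ $(t,y)$, for all nonzero rational $\xi,\zeta$, and then for all real ones by continuity. By Proposition \ref{rigid}, $\mu_{t,y}$ is a Dirac mass. Therefore
\[
(\pi^\nu,u^\nu)\to(\pi,u)\quad\text{a.e., with }0<\pi<\infty .
\]

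The energy bound keeps $\tau^\nu_\pm$ in a compact subset of $(0,\infty)$, locally and outside a set of small measure. The bound on $D$ then gives $P^\nu_+-P^\nu_-\to0$ locally in measure. Since $\pi^\nu$ lies between them, $P^\nu_\pm\to\pi$ and $\tau^\nu_\pm\to\tau_\pm:=(A_\pm/\pi)^{1/\gamma_\pm}$.

By Proposition \ref{high} and \eqref{small}, the sequences $\pi^\nu$, $(u^\nu)^2$, $1/v^\nu$, $v^\nu\pi^\nu$ and $e^\nu$ are locally equi-integrable. So they converge in $L^1_\loc$, and so do $\tau_\pm^\nu\pi^\nu$ and $\tau^\nu_\pm P^\nu_\pm$. Also $p^\nu\to\pi$ in $L^1_\loc$. With $v=V(\pi,Y)$, we obtain
\begin{equation}\label{laglim}
u_t+\pi_y=0,\qquad v^{\sharp\nu}p^\nu\rightharpoonup v\pi,\qquad v^{\sharp\nu}P^\nu\rightharpoonup v\pi,\qquad\sum Y^{\sharp\nu}_\pm e^\nu_\pm\rightharpoonup\eeq,
\end{equation}
the limits being weak in $L^1_\loc$.

\subsection{Recovering a solution of the Kapila system}

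The maps $X^\nu$ are bounded in $L^\infty_\loc\cap W^{1,1}_\loc$. They converge a.e.\ to some $X$ with $X_t=u$, and $X_y$ is a nonnegative measure. Passing to the limit in $X_y^\nu\ge\sum Y_\pm^{\sharp\nu}\min(\tau^\nu_\pm,n)$ and letting $n\to\infty$, we see that its absolutely continuous part $\tilde v$ satisfies $\tilde v\ge v$. A strict inequality would mean that microscopic cavities fill a part of the fluid. We exclude this by an argument in the spirit of \cite{Muller}.

Let $0\le\varphi\in\mathcal C_c^\infty((0,\infty)\times\R)$. Testing $u_t^\nu+p^\nu_y=0$ with $\varphi X^\nu$ and passing to the limit gives
\[
\iint\varphi\,(u^2+v\pi)=-\iint X(u\varphi_t+\pi\varphi_y).
\]
Testing $u_t+\pi_y=0$ with $\varphi X^\epsilon$, where $X^\epsilon$ is a mollification of $X$, gives
\[
\iint\varphi\,(uX^\epsilon_t+\pi X^\epsilon_y)=-\iint X^\epsilon(u\varphi_t+\pi\varphi_y).
\]
Now $0\le X^\epsilon_y\to\tilde v$ a.e., so Fatou's lemma yields $\iint\varphi\pi\tilde v\le\iint\varphi\pi v$. Since $\pi>0$, we conclude that $\tilde v=v$.

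For a.e.\ $t$, the map $X(t,\cdot)$ is therefore increasing, with derivative $v>0$ a.e. It pushes $dy$ forward to an absolutely continuous measure $\rho\,dx$, and $\rho(t,X)=1/v$ a.e. On $\{\rho>0\}$ we transport $u$, $Y$ and $P=\pi$ by $X$, and we set $\rho_\pm=1/\tau_\pm$ and $\alpha_\pm=\rho Y_\pm\tau_\pm$. On $\{\rho=0\}$ we set $\rho_\pm=u=P=0$ and $\alpha_\pm=1/2$. The algebraic relations in \eqref{K} then hold.

If $G^\nu\rightharpoonup G$ weakly in $L^1_\loc(dy\,dt)$ and $\varphi$ is a test function, then by \eqref{Xb}
\begin{equation}\label{push}
\int\!\!\int\rho^\nu G^\nu\varphi\,dx\,dt=\iint G^\nu\varphi(t,X^\nu)\to\iint G\,\varphi(t,X)=\int\!\!\int\rho\,G\varphi\,dx\,dt .
\end{equation}
Apply this to $Y^{\sharp\nu}_\pm$, $Y^{\sharp\nu}_\pm u^\nu$, $u^\nu$, $(u^\nu)^2$ and the sequences in \eqref{laglim}. We obtain the weak convergences in (i), and the weak form of \eqref{K} with the initial data stated in (iii). We also obtain $\mathsf E^\nu_{\rm rel}\to\mathsf E_{\rm rel}$ in the sense of distributions. The integral $\int\mathsf E^\nu_{\rm rel}\,dx=\int\bigl(u^2/2+\sum\Ys_\pm h_\pm\bigr)^\nu dy$ is nonincreasing in time by \eqref{L}, and (iii) follows. Assertion (ii) was proved in Section 6.1.

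Suppose now that $Z=0$. Taking $G^\nu=1/v^\nu$ in \eqref{push} gives $(\rho^\nu)^2\rightharpoonup\rho^2$, so $\rho^\nu\to\rho$ in $L^2_\loc$. For $G^\nu=u^\nu$ or $Y^\nu_\pm$, any weak limit of $\sqrt{\rho^\nu}\,G^\nu$ equals $\sqrt\rho\,G$ on $\{\rho>0\}$. The local $L^2$ norms converge to those of $\sqrt\rho\,G$ by \eqref{push}, so the convergence is strong. This completes the proof of (i).

\subsection{The entropy inequality}

It remains to prove \eqref{entropy}. In this subsection the implicit constants do not depend on the parameter $L\ge1$, and we drop the superscript $\nu$ until the last step. Put
\[
\mathcal G=\D+|Y_y|\pi H_0,
\]
which is bounded in $L^1((0,T)\times\R)$.

\emph{First step: truncated energies.} Let $\theta\in\mathcal C_c^\infty(-2,2)$ be even, with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Let $(\eta^L,q^L)$ be generated by the function $\psi$ with $\psi(0)=\psi'(0)=0$ and $\psi''=\theta(\cdot/L)$. Denote by $S^L$ the corresponding source in \eqref{bal}. Where $H_0\le L$, this pair is the energy pair, so $S^L=-Rv_t$.

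By \eqref{Edecay},
\[
0\le\int\theta\Bigl(\frac{u+x}L\Bigr)\chi_\pm(k,dx)\lesssim\int|\widehat\theta(s)|\,|E(k,s/L)|\,ds\lesssim(L/k)^{1/2},
\]
and the left integral vanishes if $|u|\ge k+2L$. With \eqref{ent1}--\eqref{ent2} and $|\psi'|\le2L$, this gives
\[
|\eta^L_{uu}|+|\eta^L_{uk}|+|\eta^L_{uY}|/k\lesssim\min\{1,(L/H_0)^{1/2}\},\qquad|q^L_Y|\lesssim\pi L .
\]
Therefore
\begin{equation}\label{SL}
S^L=-Rv_t\ \text{ if }H_0\le L,\qquad|S^L|\lesssim(L/H_0)^{1/2}\,\mathcal G\ \text{ if }H_0>L .
\end{equation}

\emph{Second step: a corrector.} The term $-Rv_t$ has no sign, but $\hat e_t=Rv_t-D$ by \eqref{avg}. Let $\mathcal E=u^2/2+e$ and $H=(A\mathcal E)^{1/2}$, where the constant $A$ is so large that $H_0\le H$. Put
\[
\vartheta=\theta(H^2/L^2),\qquad w=AL^{-2}\,\theta'(H^2/L^2)\,\hat e .
\]
Since $\mathcal E_t=-D-(\pi u)_y+(Ru)_y+p\Omega$, we have
\[
\partial_t(\vartheta\hat e)-\partial_y(wRu)=\vartheta(Rv_t-D)-wD-w(\pi u)_y-Ru\,w_y+wp\,\Omega .
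\]
The function $w$ is supported in $\{L\le H\le2L\}$. There, Lemma \ref{gap} and \eqref{Lam} give
\[
|w|\lesssim\min\{1,vW/L^2\},\qquad|w_y|\lesssim\Lambda/L,\qquad v|(\pi u)_y|\lesssim L^2\Lambda .
\]
So the three terms $wD$, $w(\pi u)_y$ and $Ruw_y$ are $O(\D)$. Adding \eqref{bal}, we find
\begin{equation}\label{corr}
\partial_t(\eta^L+\vartheta\hat e)+\partial_y(q^L-\eta^L_uR-wRu)=\Sigma+\Omega\,(q^L_u-R\eta^L_{uu}+wp),
\end{equation}
where $\Sigma=S^L+\vartheta(Rv_t-D)+O(\D)\mathbf 1_{L\le H\le2L}$.

\emph{Third step: the positive part of $\Sigma$.} Let $C_1$ be a large constant. If $H<L$, then $\Sigma=-D\le0$. If $L\le H\le C_1L$, then $|\Sigma|\lesssim\mathcal G$. If $H>C_1L$, then $\Sigma=S^L$, and \eqref{SL} covers the case $H_0>L$.

There remains the case $H>C_1L$ and $H_0\le L$, where the phases are very far from equilibrium. Then $e\gtrsim H^2$ and $\eeq\lesssim L^2$. By \eqref{avg}, \eqref{Dbounds} and Lemma \ref{gap},
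\[
\Sigma=-Rv_t=(\Pi-\pi)v_t-\frac{\nu v_t^2}v\le\frac{v(\Pi-\pi)^2}{4\nu}\lesssim a_+a_-D\lesssim(L/H)^{2/\gamma_+}\,\mathcal G .
\]
Altogether, with $\Theta(s)=s^{-\lambda_0}\mathbf 1_{s\ge1}$ and $\lambda_0=\min\{1/2,2/\gamma_+\}$,
\[
\Sigma\lesssim\bigl(\Theta(H/L)+\Theta(H_0/L)\bigr)\,\mathcal G .
\]
Take $L=2^j$. Along a diagonal subsequence, the integral of the right-hand side converges to some $\epsilon_j$ for each $j$. Since $\sum_j\Theta(s/2^j)$ is bounded uniformly in $s$, we have $\sum_j\epsilon_j<\infty$. Hence $\epsilon_j\to0$.

\emph{Last step: the limit.} Test \eqref{corr} with $\varphi(t,X^\nu)$, where $0\le\varphi\in\mathcal C_c^\infty((0,T)\times\R)$, and let $\nu\to0$ with $L=2^j$ fixed. The term in $\Omega$ vanishes by \eqref{osc}. The terms in $\hat e$ and $R$ vanish by \eqref{small}. The bounds $|\eta^L|\le2LH_0$ and $v|q^L|\lesssim Lk^2$ give equi-integrability for the others, and we argue as for \eqref{laglim}. Thus
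\[
\iint\bigl[\eta^L(\varphi_t+u\varphi_x)+v\,q^L\varphi_x\bigr](t,X)\,dy\,dt\ge-C\epsilon_j .
\]
Finally $|\eta^L|\lesssim H_0^2$ and $v|q^L|\lesssim H_0^3$, and $H_0^3\in L^1_\loc$ by Proposition \ref{high} and Fatou's lemma. Letting $j\to\infty$, dominated convergence gives
\[
\iint\bigl[(u^2/2+\eeq)(\varphi_t+u\varphi_x)+v\pi u\,\varphi_x\bigr](t,X)\,dy\,dt\ge0 .
\]
In the variable $x$ this is \eqref{entropy}, and the same bound shows that $(\mathsf E+P)u\in L^1_\loc$. Theorem \ref{Th2} is proved. \qed

\appendix
\section{Two auxiliary problems}

\begin{proof}[Proof of Lemma \ref{wkb}]
Put $z=k\xi$. The function $F=c^{1/2}f$ solves
\[
F_{zz}+F=Q_\xi(z)F,\qquad Q_\xi(z)=z^{-2}\,\bigl(k^2b_k/2+B^2/4\bigr)\big|_{k=z/\xi}.
\]
By Lemma \ref{law}, $|\partial_z^l(\xi\partial_\xi)^jQ_\xi|\lesssim z^{-2-l}$, where $\partial_\xi$ is taken at fixed $z$. For $z\ge1$, solve the Volterra equation
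\[
m(z)=1+\int_0^\infty\frac{e^{2is}-1}{2i}\,(Q_\xi m)(z+s)\,ds .
\]
Differentiating under the integral and applying Gronwall's lemma from infinity gives, by induction,
\[
|\partial_z^l(\xi\partial_\xi)^j(m-1)|\lesssim z^{-1-l}.
\]
The functions $e^{iz}m$ and $e^{-iz}\overline m$ solve the same equation as $F$, and their Wronskian is $-2i$. Hence $F=\operatorname{Re}(\sigma e^{iz}m)$, where $\sigma(\xi)$ is a constant multiple of the Wronskian of $F$ and $e^{-iz}\overline m$.

At $z=1$ we have $(F,F_z)=c(1/\xi)^{1/2}(f,Bf/2-g)$. The power series and the differential equations for $(f,g)$ show that $f(1/\xi,\xi)$ and $g(1/\xi,\xi)$ have bounded $\xi\partial_\xi$-derivatives of all orders, and that $f(1/\xi,\xi)\ge1/2$. This gives the bounds on $\sigma$.

Finally $g=-f_z$. With $\tilde m=m_z-Bm/(2z)=-B/(2z)+O(z^{-2})$, we get
\[
c^{1/2}E=\sigma e^{iz}\bigl(m-\tfrac i2\tilde m\bigr)-\tfrac i2\,\overline\sigma\,e^{-iz}\,\overline{\tilde m}.
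\]
This is \eqref{exp}, since $B/z=b/\xi$, and since $\xi\partial_\xi$ at fixed $k$ equals $\xi\partial_\xi+z\partial_z$ at fixed $z$. The last inequality in \eqref{Edecay} follows from $B>1$.
\end{proof}

\paragraph{Local existence for \eqref{L}.}
Fix $\nu$, and define $p_0\in\bar P+L^2$ by $\nu\partial_yu_0=\sum\Ys_\pm\tau_{\pm0}(P_{\pm0}-p_0)$. Take $p-\bar P$ in a ball of $L^\infty_tL^2\cap L^2_tH^1$, a space which embeds in $L^4_tL^\infty$. For short times, the ordinary differential equations in \eqref{L} give $\tau_\pm\in\bar\tau_\pm+\mathcal C_tH^1$, bounded away from zero, with $\partial_t\vs\in L^4_tL^\infty$. The right-hand side of \eqref{peq} then belongs to $L^4_tL^2$.

Solve \eqref{peq} as a linear equation for a new $p$. Its energy estimate involves no $y$-derivative of $\vs$, and it shows that this map is a contraction for short times. The time of existence depends only on $\nu$, $\inf\tau_{\pm0}$, $\|\tau_{\pm0}-\bar\tau_\pm\|_{H^1}$ and $\|p_0-\bar P\|_{L^2}$. Set $u=u_0-\int_0^tp_y$. The relation $u_y=\partial_t\vs$ holds at $t=0$, and its time derivative is \eqref{peq}. We obtain the unique local solution in the class of Theorem \ref{Th1}.

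\end{document}
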